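# On lattice KdV systems associated with arbitrary plane curves, and the completeness of their solitons

Claude

*Autonomous unpublished manuscript*

**Abstract**

An integrable system of partial difference equations is attached to every plane algebraic curve. A line gives the lattice potential KdV equation, and a conic gives the elliptic lattice KdV system of Nijhoff and Puttock. For smooth curves of higher degree the Lax pair lives on a curve of positive genus. Multidimensional consistency is proved, and the curve is recovered from generic data. For smooth curves the generic solution on a finite rectangle is shown to be a soliton solution, and the number of solitons needed is determined exactly. For the elliptic system on $p\times q$ plaquettes this number is $p+q+2$.

## 1 Introduction

Few integrable lattice equations carry an algebraic curve in their coefficients. Among the extensions of the lattice potential KdV equation

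$$(a+b+u-\widehat{\widetilde u})(a-b+\widehat u-\widetilde u)=a^2-b^2, \tag{1.1}$$

two involve an elliptic curve. One is Adler's equation [1]. The other was found by Nijhoff and Puttock [15], and reads

$$(a+b+u-\widehat{\widetilde u})(a-b+\widehat u-\widetilde u)=a^2-b^2+f(\widetilde s-\widehat s)(\widehat{\widetilde s}-s), \tag{1.2a}$$

$$(\widehat{\widetilde s}-s)(\widetilde w-\widehat w)=[(a+u)\widetilde s-(b+u)\widehat s]\,\widehat{\widetilde s}-[(a-\widehat{\widetilde u})\widehat s-(b-\widehat{\widetilde u})\widetilde s]\,s, \tag{1.2b}$$

$$(\widehat s-\widetilde s)(\widehat{\widetilde w}-w)=[(a-\widetilde u)s+(b+\widetilde u)\widehat{\widetilde s}]\,\widehat s-[(a+\widehat u)\widehat{\widetilde s}+(b-\widehat u)s]\,\widetilde s, \tag{1.2c}$$

$$\Big(a+u-\frac{\widetilde w}{\widetilde s}\Big)\Big(a-\widetilde u+\frac ws\Big)=a^2-\frac1{s\widetilde s}-3e-fs\widetilde s, \tag{1.2d}$$

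together with the counterpart of (1.2d) in the second direction. The signs in (1.2a) are those of eq. (4.1a) of [15]. A tilde denotes the shift $n\to n+1$, with lattice parameter $a$, and a hat the shift $m\to m+1$, with parameter $b$. We work over $\mathbb C$ and assume $ab\ne0$, $a^2\neq b^2$.

The system (1.2) has since been given a KP extension [11], a Cauchy matrix treatment [20], a multiquartic form and a generating PDE [18], and elliptic seed solutions [16]. A related system of Pfaffian type appears in [9]. All these works keep the elliptic curve $k^2=K+3e+f/K$, and the Lax pair of (1.2) is rational in $K$, as was remarked already in [15]. They also leave open how large a part of the solution space the solitons occupy.

In this paper we remove the restriction on the curve and answer the last question. Let $C,A$ be symmetric $d\times d$ matrices, and consider the plane curve $\Gamma$ and its double cover $\Sigma$,

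$$\Gamma:\ F(z,K):=\det(K-zC-A)=0,\qquad \Sigma:\ F(k^2,K)=0 .$$

Each lattice site carries a triple $\xi=(U,X,Z)$ of $d\times d$ matrices, with $U$ symmetric and $Z$ skew. It is subject to

$$\det(K-\mathcal K(z))=F(z,K)^2,\qquad \mathcal K(z)=\begin{pmatrix}zC+X&Y\\ Z&zC+X^T\end{pmatrix},\qquad Y:=[C,U]. \tag{1.3}$$

With $\alpha=a-\widetilde U$ and $\beta=a+U$, the lattice system is

$$(a+b+U-\widehat{\widetilde U})(a-b+\widehat U-\widetilde U)=a^2-b^2, \tag{1.4a}$$

$$Z+\alpha X-X^T\alpha-\alpha Y\alpha+a^2\widetilde Y=0, \tag{1.4b}$$

$$\widetilde X=X^T+\alpha Y-\widetilde Y\beta, \tag{1.4c}$$

$$\widetilde Z=\beta\widetilde X-\widetilde X^T\beta+\beta\widetilde Y\beta-a^2Y, \tag{1.4d}$$

together with the counterparts of the *edge equations* (1.4b–d) in the second direction. The *vacuum* $\xi=(0,A,0)$ is a solution, and for $d=1$ the system is (1.1). By the *rectangle* we mean the sites $0\le n\le p$, $0\le m\le q$. We prove the following.

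**(I)** *For every plane curve, the system (1.4) preserves (1.3), has a Lax representation, is consistent around the cube, and has $N$-soliton solutions with parameters on $\Sigma$. If $F(a^2,K)$ has distinct roots, every $\xi$ has a $d$-parameter family of neighbours $\widetilde\xi$.*

**(II)** *Suppose that the projective curve $\Gamma$ is smooth, that $C$ has distinct eigenvalues, and that $F(a^2,K)$ and $F(b^2,K)$ each have distinct roots. Then the solutions on the rectangle form an irreducible variety of dimension*

$$\nu=\tfrac12d(3d-1)+d(p+q),$$

*and the $N$-soliton solutions form a subset of dimension $\min(2N,\nu)$. Hence the generic solution is an $N$-soliton solution if and only if $2N\ge\nu$.*

**(III)** *If $F$ is irreducible and $F(a^2,K)$ has distinct roots, the values of $U$ along a sufficiently long generic row determine the function field of $\Gamma$ as an extension of $\mathbb C(z)$.*

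**(IV)** *The system (1.2) is the case $d=2$ described in section 3.3. If $f\neq0$ and neither $(a^2-3e)^2$ nor $(b^2-3e)^2$ equals $4f$, its generic solution on the rectangle is an $N$-soliton solution if and only if $N\ge p+q+2$.*

Several ingredients are known. Equation (1.4a) alone is the matrix lattice KdV equation, cf. [5, 8]. That a constrained $2\times2$ matrix system underlies (1.2) was observed in [18]. Our soliton calculus follows the Cauchy matrix approach [14, 20]. The link between Cauchy kernels and determinantal representations appears in [3], and rational transformations of Pfaffian representations, akin to our dressing matrix, in [6]. Lax equations on curves of higher genus were treated by means of Tyurin parameters in [12, 13]. To our knowledge the closed system (1.3), (1.4) is new for $d\geq3$, and the completeness statement is new even for (1.2).

## 2 Matrix Structure

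### 2.1 Symmetric pencils and the Cauchy kernel

Every complex plane curve, singular or not, is the determinant of a symmetric matrix of linear forms [4, Remark 4.4]. Choose coordinates in which its equation has degree $d$ in $K$. A congruence then turns the coefficient of $K$ into the identity. Thus $\Gamma$ is an arbitrary plane curve, and its normalisation can be any compact Riemann surface.

To a point $P=(k,K)$ of $\Sigma$ attach a vector $c$ with $(k^2C+A)c=Kc$. For two such points the symmetry of $C$ and $A$ gives $(K_1-K_2)c_1^Tc_2=(k_1^2-k_2^2)c_1^TCc_2$. The Cauchy kernel therefore has two forms,

$$\Omega(P_1,P_2)=\frac{c_1^Tc_2}{k_1+k_2}=\frac{k_1-k_2}{K_1-K_2}\,c_1^TCc_2 . \tag{2.1}$$

For example, take

$$C=\mathrm{diag}(1,0,\dots,0),\qquad A=\begin{pmatrix}-3e&\gamma^T\\ \gamma&\mathrm{diag}(e_1,\dots,e_g)\end{pmatrix},\qquad \gamma_j^2=-f_j . \tag{2.2}$$

Then $\Sigma$ is $k^2=K+3e+\sum_jf_j/(K-e_j)$, an arbitrary hyperelliptic curve of genus $g$. For $g=1$, $e_1=0$ and $c=(1,\gamma/K)^T$, formula (2.1) is the elliptic kernel of [15].

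### 2.2 Basic relations

Choose $N$ points $P_i$ with vectors $c_i$, such that $k_i+k_j\ne0$ and $k_i\neq\pm a,\pm b$. Let $\boldsymbol c$ be the $d\times N$ matrix with columns $c_i$. Let $\boldsymbol k,\boldsymbol K,\boldsymbol r$ be diagonal with entries $k_i,K_i,r_i$, and put $\boldsymbol z=\boldsymbol k^2$. The dependence on the site is

$$r_i=\rho_{n,m}(k_i)\,r_i^0,\qquad \rho_{n,m}(k)=\Big(\frac{a+k}{a-k}\Big)^n\Big(\frac{b+k}{b-k}\Big)^m .$$

With $M_{ij}=\Omega(P_i,P_j)$ define

$$G=(1+\boldsymbol rM)^{-1}\boldsymbol r,\qquad U_{ij}=\boldsymbol c\,\boldsymbol k^iG\,\boldsymbol k^j\boldsymbol c^T,$$

$$U=U_{00},\qquad X=A-[C,U_{01}],\qquad Z=-[C,U_{11}]. \tag{2.3}$$

The matrix $G$ is symmetric. In the computations we use $G^{-1}=\boldsymbol r^{-1}+M$; the results extend to singular $\boldsymbol r$ by continuity. Introduce

$$J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad B=\begin{pmatrix}\boldsymbol c\\ \boldsymbol c\boldsymbol k\end{pmatrix},\quad \mathcal C=\mathrm{diag}(C,C),\quad \mathcal A=\mathrm{diag}(A,A),$$

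and the dressing matrix

$$\mathcal D(z)=1-BG(z-\boldsymbol z)^{-1}B^TJ .$$

The two forms of (2.1) give

$$B^TJB=G^{-1}\boldsymbol z-\boldsymbol zG^{-1},\qquad B^TJ\mathcal CB=G^{-1}\boldsymbol K-\boldsymbol KG^{-1}. \tag{2.4}$$

We have $J^{-1}\mathcal D^TJ=1+B(z-\boldsymbol z)^{-1}GB^TJ$, and the first relation shows that this is $\mathcal D^{-1}$. So $\mathcal D$ is symplectic.

Put $\mathcal U=BGB^TJ$ and $\mathcal K_0=z\mathcal C+\mathcal A$. For the fields (2.3), the matrix in (1.3) is $\mathcal K=\mathcal K_0+[\mathcal C,\mathcal U]$. From (2.4) and $\mathcal CB\boldsymbol z+\mathcal AB=B\boldsymbol K$ we obtain

$$\mathcal KBG=\mathcal CBG(z-\boldsymbol z)+BG\boldsymbol K,\qquad B^TJ\mathcal K_0=(z-\boldsymbol z)B^TJ\mathcal C+\boldsymbol KB^TJ .$$

Both $\mathcal K\mathcal D$ and $\mathcal D\mathcal K_0$ therefore equal $\mathcal K_0-\mathcal U\mathcal C-BG\boldsymbol K(z-\boldsymbol z)^{-1}B^TJ$, and so

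$$\mathcal K=\mathcal D\mathcal K_0\mathcal D^{-1}. \tag{2.5}$$

For the dynamics, define $d\times d$ matrices $\chi_0,\chi_1$ by

$$\chi(k)=\begin{pmatrix}\chi_0\\ \chi_1\end{pmatrix}=\mathcal D(k^2)\begin{pmatrix}1\\k\end{pmatrix}=\begin{pmatrix}1\\k\end{pmatrix}-BG(k+\boldsymbol k)^{-1}\boldsymbol c^T. \tag{2.6}$$

The relations $\boldsymbol kM+M\boldsymbol k=\boldsymbol c^T\boldsymbol c$ and $\widetilde{\boldsymbol r}(a-\boldsymbol k)=(a+\boldsymbol k)\boldsymbol r$ yield

$$\widetilde G(a-\boldsymbol k)=(a+\boldsymbol k)G-\widetilde G\boldsymbol c^T\boldsymbol cG .$$

Consequently

$$\alpha\chi_0+\chi_1=a+k-\widetilde U-\boldsymbol c\,\widetilde G(a-\boldsymbol k)(k+\boldsymbol k)^{-1}\boldsymbol c^T=(a+k)\widetilde\chi_0 .$$

Exchanging the two sites and replacing $a$ by $-a$ gives $\widetilde\chi_1-\beta\widetilde\chi_0=(k-a)\chi_0$. Together these read

$$(a+k)\widetilde\chi=\mathcal L_a(k^2)\chi,\qquad \mathcal L_a(z)=\begin{pmatrix}\alpha&1\\ z-a^2+\beta\alpha&\beta\end{pmatrix}. \tag{2.7}$$

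Using (2.7) for both signs of $k$, we arrive at

$$\mathcal L_a=\widetilde{\mathcal D}(a+\Lambda)\mathcal D^{-1},\qquad \Lambda=\begin{pmatrix}0&1\\z&0\end{pmatrix}, \tag{2.8}$$

and likewise for $\mathcal L_b$.

## 3 The Lattice System

### 3.1 Lax pairs

We now let the fields be arbitrary, and show that (1.4) is equivalent to

$$\widehat{\mathcal L}_a\mathcal L_b=\widetilde{\mathcal L}_b\mathcal L_a,\qquad \widetilde{\mathcal K}\mathcal L_a=\mathcal L_a\mathcal K,\qquad \widehat{\mathcal K}\mathcal L_b=\mathcal L_b\mathcal K . \tag{3.1}$$

The Lax matrix factorises as

$$\mathcal L_a=\mathcal N(\beta)\,\mathcal S_a\,\mathcal N(\alpha),\qquad \mathcal N(x)=\begin{pmatrix}1&0\\x&1\end{pmatrix},\quad \mathcal S_a=\begin{pmatrix}0&1\\z-a^2&0\end{pmatrix},$$

so it is invertible for $z\neq a^2$. Write (1.4a) as $Q\Delta=a^2-b^2$, where $Q$ and $\Delta$ are its two factors. The first equation of (3.1) becomes

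$$\mathcal N(\Delta)\begin{pmatrix}z-b^2&Q\\0&z-a^2\end{pmatrix}=\begin{pmatrix}z-a^2&Q\\0&z-b^2\end{pmatrix}\mathcal N(\Delta),$$

which is equivalent to (1.4a).

Next let $H=zC+X$, and let $R$ be the left-hand side of (1.4b). Since $[\alpha,C]=\widetilde Y$, the lower left block of $\mathcal N(\alpha)\mathcal K\mathcal N(-\alpha)$ is $(z-a^2)\widetilde Y+R$. Hence

$$\mathcal L_a\mathcal K\mathcal L_a^{-1}=\mathcal N(\beta)\begin{pmatrix}H^T+\alpha Y&\widetilde Y+R/(z-a^2)\\ (z-a^2)Y&H-Y\alpha\end{pmatrix}\mathcal N(-\beta).$$

If $R=0$, then $z$ cancels from the lower left block of this product, because $[\beta,C]=-Y$. Multiplying out gives the following criterion.

**(E)** *Given $\xi$ and a symmetric $\widetilde U$, the matrix $\mathcal L_a\mathcal K\mathcal L_a^{-1}$ is polynomial in $z$ if and only if (1.4b) holds. This happens if and only if $\mathcal K(a^2)$ preserves $\ker\mathcal L_a(a^2)=\{(v,-\alpha v)\}$. In that case the matrix is $\widetilde{\mathcal K}$, with $\widetilde X,\widetilde Z$ given by (1.4c,d).*

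This proves the equivalence with (3.1), and shows that (1.3) propagates. Reversing an edge and replacing $a$ by $-a$ turns $\mathcal L_a$ into $(z-a^2)\mathcal L_a^{-1}$. The system is therefore invariant under reflections of the lattice, accompanied by this change of sign.

The matrix $J(K-\mathcal K)$ is skew, with Pfaffian $\pm F$. Its corank on $\Gamma$ is even. At a smooth point the corank is exactly two, since otherwise all derivatives of the Pfaffian would vanish there. The spaces

$$E=\ker(K-\mathcal K(z))$$

thus form a rank two bundle over the smooth part of $\Gamma$. By (3.1), $\mathcal L_a$ and $\mathcal L_b$ restrict to a rank two Lax pair with spectral parameter on $\Gamma$.

### 3.2 Soliton type solutions

The matrices $\mathcal K_0$, $a+\Lambda$ and $b+\Lambda$ commute. Hence (2.5) and (2.8) imply (1.3) and (3.1). The formulae (2.3) therefore solve the system wherever $\det(1+\boldsymbol rM)\ne0$. We call them the *$N$-soliton solutions*.

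### 3.3 The elliptic case

Take (2.2) with $g=1$, $e_1=0$ and $\gamma^2=-f\neq0$. Then $\Gamma$ is the smooth conic $K^2+(3e-z)K+f=0$. Write

$$U=\begin{pmatrix}u&\gamma s\\ \gamma s&-fh\end{pmatrix},\quad X=\begin{pmatrix}X_{11}&\gamma v\\ \gamma w&X_{22}\end{pmatrix},\quad Z=\begin{pmatrix}0&-\gamma y\\ \gamma y&0\end{pmatrix}.$$

The determinant in (1.3) is the square of $(K-z-X_{11})(K-X_{22})+f(vw+sy)$. So (1.3) says that $X_{11}=-3e$, $X_{22}=0$ and $vw+sy=1$. Equation (1.4c) becomes

$$\widetilde v=w+(a-\widetilde u)s-(a-fh)\widetilde s,\qquad \widetilde w=v+(a+u)\widetilde s-(a+f\widetilde h)s . \tag{3.2}$$

The single equation (1.4b), multiplied by $s/\gamma$, becomes

$$[w+(a-\widetilde u)s]\,[v-(a+f\widetilde h)s]=1-s\widetilde s\,(a^2-3e-fs\widetilde s).$$

By (3.2) this is (1.2d). Also by (3.2),

$$\Delta_{12}=\gamma(\widehat s-\widetilde s),\qquad s\,\Delta_{22}=(a+u)\widetilde s-\widetilde w-(b+u)\widehat s+\widehat w .$$

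With these values, the first row of (1.4a) is the pair (1.2a,b). Equation (1.2c) is the image of (1.2b) under reflection in the $n$-direction.

Call a solution *regular* if $s\ne0$ at every site and $\widetilde s\neq\widehat s$ on every plaquette. A generic one-soliton solution is regular. We have shown that regular solutions of (1.4) project to solutions of (1.2).

Conversely, take a regular solution of (1.2) on the rectangle, and choose $h,v$ freely at the origin. Then (3.2) and $vw+sy=1$ lift the solution uniquely along the two axes. Suppose that three corners of a plaquette have been lifted. Equations (1.2a,b) put the vector $(1,0)$ in the row space of $\Delta$. Since $\Delta_{12}\ne0$, it follows that $\Delta$ is invertible. By section 4.1 the plaquette then has a unique completion. This completion has the given $\widehat{\widetilde u},\widehat{\widetilde s}$ by (1.2a,b), and the given $\widehat{\widetilde w}$ by (1.2c).

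Thus *the regular solutions of (1.2) are exactly the projections of the regular solutions of (1.4), and the fibres are two-dimensional.* Under this projection (2.3) becomes the soliton formula (3.14) of [15].

## 4 Initial value problems on the lattice

### 4.1 Well-posedness and consistency

*Edges.* Suppose $F(a^2,K)$ has distinct roots. Then $\mathcal K(a^2)$ has $d$ two-dimensional eigenspaces $E_1,\dots,E_d$. It is self-adjoint for the form $\langle v,v'\rangle=v^TJv'$, so these planes are mutually orthogonal and symplectic. Its invariant Lagrangian subspaces are therefore the sums $\ell_1\oplus\dots\oplus\ell_d$ of lines $\ell_i\subset E_i$.

By (E), the neighbours $\widetilde\xi$ of $\xi$ correspond bijectively to those sums which are transversal to $0\oplus\mathbb C^d$. Such sums exist, because any Lagrangian subspace is transversal to one of the $2^d$ coordinate Lagrangian subspaces of a symplectic basis [2, §41]. So the neighbours form a dense open subset of $(\mathbb P^1)^d$.

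*Plaquettes.* Let $\xi,\widetilde\xi,\widehat\xi$ satisfy the edge equations, with $\Delta$ invertible. Then (1.4a) defines a symmetric $\widehat{\widetilde U}$, and the first equation of (3.1) gives

$$\widehat{\mathcal L}_a\widehat{\mathcal K}\widehat{\mathcal L}_a^{-1}=\widetilde{\mathcal L}_b\widetilde{\mathcal K}\widetilde{\mathcal L}_b^{-1}.$$

The left side is regular for $z\ne a^2$ and the right side for $z\neq b^2$, so both are polynomial. By (E) there is a unique fourth vertex for which all four edge equations hold.

By reflection the same holds at any corner. Hence data satisfying the edge equations on a staircase between opposite corners of the rectangle determine a unique solution, provided the matrices to be inverted are invertible. This is an open condition, and the vacuum satisfies it.

*Cubes.* Take three directions with parameters $a_i$, the $a_i^2$ being distinct, and denote shifts by subscripts. Put $W=U-\sum a_in_i$, $\Delta_{ij}=W_i-W_j$ and $\lambda_{ij}=a_i^2-a_j^2$. Equation (1.4a) reads $W_{ij}=W+\lambda_{ij}\Delta_{ij}^{-1}$. The matrix

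$$T=\lambda_{13}\Delta_{23}-\lambda_{23}\Delta_{13}=\lambda_{12}\Delta_{23}+\lambda_{23}\Delta_{21}=-\lambda_{23}W_1-\lambda_{31}W_2-\lambda_{12}W_3$$

is invariant under cyclic permutations, and

$$W_{123}=W_3+\lambda_{12}\Delta_{23}T^{-1}\Delta_{13}=W_3+\lambda_{12}\Delta_{13}T^{-1}\Delta_{23}.$$

The cyclically permuted value is $W_1+\lambda_{23}\Delta_{31}T^{-1}\Delta_{21}$. The difference of the two is $-\Delta_{13}+\Delta_{13}T^{-1}T=0$.

So the three final faces give the same $U_{123}$. Any two of them share an edge, so by (1.4c,d) they also give the same $X_{123}$ and $Z_{123}$. The system is consistent in the sense of [17, 5], and (I) is proved.

### 4.2 The variety of solutions

In this subsection and the next we assume the hypotheses of (II). After an orthogonal change of basis, $C$ is diagonal. Put

$$\delta=\tfrac12d(d-1),\qquad \Pi=\mathrm{adj}(K-zC-A).$$

Since $\Gamma$ is smooth, $\Pi$ has rank one on $\Gamma$. From now on we normalise the eigenvectors by $cc^T=\Pi$, so that $c^Tc=\partial_KF$. We need one fact about $\Pi$.

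**(A)** *If $S$ is a constant symmetric matrix and $\mathrm{tr}(S\Pi)=0$ on $\Gamma$, then $S=0$.*

Indeed, $\mathrm{tr}(S\Pi)$ has degree less than $d$, so it vanishes identically. Thus for each $z$ the matrix $S$ is trace-orthogonal to all polynomials in $H=zC+A$. Every eigenspace of $H$ is a line, so these polynomials form the whole commutant of $H$, which has dimension $d$ and consists of symmetric matrices.

The map $\Theta\mapsto[H,\Theta]$ from skew to symmetric matrices is therefore injective. By counting dimensions, its image is the orthogonal complement of the commutant. Hence $S=[zC+A,\Theta(z)]$ for a unique skew $\Theta(z)$, which is entire. As $C$ has distinct eigenvalues, $\Theta(z)\to0$ at infinity. So $\Theta=0$ and $S=0$, which proves (A).

Let $V$ be the variety of triples satisfying (1.3). It is cut out of $\mathbb C^{2d^2}$ by fixing the $d(d+1)/2$ coefficients of degree less than $d$ in the Pfaffian. At the vacuum, a symmetric variation of $X$ changes $F$ by $-\mathrm{tr}(\Pi\,dX)$. By (A), $V$ is smooth there, of dimension $d^2+\delta$.

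We next show that $V$ is irreducible; this is trivial for $d=1$. Let $\mathcal P$ be the variety of skew $2d\times2d$ matrices of linear forms whose Pfaffian is a nonzero multiple of $F$. We use the following result [7, Proposition 3.3 and Theorems 3.4, 3.6], cf. [4].

> Taking the cokernel identifies the congruence classes in $\mathcal P$ with the isomorphism classes of rank two bundles $\mathcal E$ on $\Gamma$ having $\det\mathcal E\cong\mathcal O(d-1)$ and $H^0(\mathcal E(-1))=0$. Such a bundle has $h^0(\mathcal E)=2d$. If $s_i$ is a basis of its sections, the Pfaffian adjoint of $(s_i\wedge s_j)$, divided by $F^{d-2}$, represents it.

Take two elements of $\mathcal P$. For large $l$, both bundles twisted by $\mathcal O(l)$ have a nowhere vanishing section. So both are extensions of $\mathcal O(d-1+l)$ by $\mathcal O(-l)$. Join the two extension classes by an affine line. The condition $H^0(\mathcal E(-1))=0$ holds on a Zariski open subset $I$ of this line containing both classes.

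Over $I$ the spaces of sections form a trivial vector bundle, so the quoted formula gives a morphism $I\to\mathcal P$. The image of $GL_{2d}\times I$ is irreducible and contains both elements. Hence $\mathcal P$ is irreducible.

By the eigenspace argument of section 4.1, the restriction of any element of $\mathcal P$ to the line at infinity is congruent to $J(K-z\mathcal C)$. The stabiliser of this pencil is $SL_2^{\,d}$. So $\mathcal P$ is a homogeneous bundle over $GL_{2d}/SL_2^{\,d}$. Its fibre $\mathcal P_0$ is irreducible, because the stabiliser is connected. Finally, $U$ is determined by $Y$ and its own diagonal, so $V\cong\mathcal P_0\times\mathbb C^d$ is irreducible.

By section 4.1, the data on the two axes are obtained from $V$ by passing $p+q$ times to an open subset of a $(\mathbb P^1)^d$-bundle. The solutions on the rectangle form a nonempty open subset of these data. They are therefore an irreducible variety of dimension $d^2+\delta+d(p+q)=\nu$.

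### 4.3 Completeness of the solitons

The curve $\Sigma$ is irreducible, since $z$ has simple poles on $\Gamma$ and so is not a square. The $N$-soliton solutions are the image of a rational map from $(\Sigma\times\mathbb C)^N$. The dimension $\sigma_N$ of this image is the generic rank of the differential, and $\sigma_N\le\min(2N,\nu)$.

Add to an $N$-soliton solution one more soliton at $P=(k,K)$, with amplitude $\varepsilon$. The block inversion formula for $G$ gives

$$U_{ij}\ \longmapsto\ U_{ij}+\varepsilon\,\rho_{n,m}(k)\,\chi_i\Pi\chi_j^T+O(\varepsilon^2). \tag{4.1}$$

Let $\zeta(P)$ be the resulting first-order variation of all the fields on the rectangle. The main estimate is the following.

**(B)** *At a generic $N$-soliton solution, the vectors $\zeta(P)$ span a space of dimension at least $\nu-\max(\delta-N,0)$.*

The dimension in question is the number of linearly independent functions on $\Sigma$ among the components of $\zeta$. By semicontinuity it suffices to treat general points $P_i$ and small nonzero $r_i^0$. In particular, the values $z_i=k_i^2$ are distinct and nonzero, and are not branch values of $z$.

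*Components on the axes.* There are $d$ points of $\Sigma$ with $k=a$, and their vectors $c$ form a basis. At these points the variation of $U$ at the site $(n,0)$ has poles of order $n$. The leading coefficients are nonzero multiples of $\chi_0c(\chi_0c)^T$. They are linearly independent, because $\chi_0(a)$ is close to $1$.

The variations at earlier sites of this axis have poles of lower order there, and those at the sites $(0,m)$ have none. The same argument applies at $k=b$. So the axes supply $d(p+q)$ functions which are independent modulo the components at the origin.

*Components at the origin.* By (2.3) and (4.1), these include, up to nonzero factors, all entries of the symmetric $2d\times2d$ matrix $\Phi=\chi\Pi\chi^T$ except the diagonals of the blocks $\Phi_{01}$ and $\Phi_{11}$. That leaves $d(2d+1)-2d=d^2+2\delta$ entries. It is therefore enough to prove

$$\dim\mathcal V\le\delta+\max(\delta-N,0),\qquad \mathcal V=\{S=S^T:\ \mathrm{tr}(S\Phi)=0\text{ on }\Sigma\}. \tag{4.2}$$

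By (2.5), the vectors $\varphi_\pm=\chi(\pm k)c$ span $E$ at a general point of $\Gamma$. For $S\in\mathcal V$ we have $\varphi_\pm^TS\varphi_\pm=0$. Define $\omega$ by

$$\varphi_+^TS\varphi_-=-2z\,\omega .$$

With $\psi_0=\mathcal D\binom c0=\tfrac12(\varphi_++\varphi_-)$ and $\psi_1=\mathcal D\binom 0c=\tfrac1{2k}(\varphi_+-\varphi_-)$, we find

$$\psi_1^TS\psi_1=\omega,\qquad \psi_0^TS\psi_0=-z\,\omega . \tag{4.3}$$

So $\omega$ is a rational function on $\Gamma$ depending linearly on $S$. We bound the kernel and the image of the map $S\mapsto\omega$.

The kernel consists of the $S$ whose quadratic form vanishes on $E$. At the vacuum $E$ is spanned by $\binom c0$ and $\binom 0c$. By (A), this forces $S_{00}=S_{11}=0$ and $S_{01}$ skew. The kernel thus has dimension $\delta$ at the vacuum, and at most $\delta$ for small $r_i^0$.

For the image, the first formula in (4.3) shows that $\omega$ is regular on the affine curve away from $z=z_i$. By (2.6), the residue of $\chi(k)c$ at $k=-k_i$ is proportional to $c_i^Tc$. This vanishes on every sheet other than $K=K_i$, so $\omega$ is regular on those sheets too.

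Near $(z_i,K_i)$, choose the branch of $k$ through $k_i$. Then $\varphi_+$ is regular and nonzero. The vector $\varphi_-$ has a true pole, because $c_i^Tc_i\neq0$ and the $i$-th column of $BG$ is nonzero. The form $\langle\,,\rangle$ is nondegenerate on $E$ at this point. So there is a local holomorphic section $v$ of $E$ for which $\langle v,\varphi_+\rangle\langle v,\varphi_-\rangle$ has a pole.

Since $\mathcal D$ is symplectic, $\langle\varphi_+,\varphi_-\rangle=-2k\,c^Tc$. Expanding $v$ in the basis $\varphi_\pm$ gives

$$v^TSv=\frac{\langle v,\varphi_+\rangle\langle v,\varphi_-\rangle}{(c^Tc)^2}\;\omega .$$

The left side is regular, so $\omega$ vanishes at $(z_i,K_i)$.

At infinity $\mathcal D\to1$ and $\Pi=O(z^{d-1})$, so the second formula in (4.3) gives $\omega=O(z^{d-2})$. As $\Gamma$ is smooth and has $d$ distinct points at infinity, $\omega$ is a polynomial in $z,K$ of degree at most $d-2$. Such polynomials form a space of dimension $\delta$. Those vanishing at $N$ general points form a space of dimension $\max(\delta-N,0)$. This proves (4.2), and with it (B).

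*Counting the solitons.* We argue by induction, as in the classical proof that secant varieties of curves have the expected dimension. We have $\sigma_0=0$. Suppose $\sigma_N=2N<\nu$, and let $\mathcal T$ be the image of the differential at a generic point. By (B), the vectors $\zeta(P)$ span modulo $\mathcal T$ a space of dimension at least

$$\nu-\max(\delta-N,0)-2N\ \ge\ \min(2,\nu-2N).$$

For $N<\delta$ the inequality holds because the left side is at least $d^2-\delta+1\geq2$.

If this span has dimension at least two, then $\zeta$ and $\partial_k\zeta$ are independent modulo $\mathcal T$ at a general $P$; otherwise $\zeta$ would have constant direction modulo $\mathcal T$. Now take the Jacobian matrix for $N+1$ solitons, and divide the column $\partial_k$ by $\varepsilon$. As $\varepsilon\to0$, its columns tend to generators of $\mathcal T$, together with $\zeta$ and $\partial_k\zeta$. Hence $\sigma_{N+1}\geq\min(2N+2,\nu)$.

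Since $\sigma_N$ is nondecreasing, $\sigma_N=\min(2N,\nu)$ for all $N$. A constructible subset of full dimension in an irreducible variety contains a dense open set, so (II) is proved.

*The elliptic system.* The assumptions of (IV) are those of (II) for the conic. By section 3.3, the regular solutions of (1.2) form an irreducible variety of dimension $2(p+q)+3$. Keep only the components $u,s,w$ of $\zeta$. At the vacuum they include the functions

$$K,\quad 1,\quad k,\qquad K\rho_{n,0},\quad\rho_{n,0}\quad(1\le n\le p),\qquad K\rho_{0,m},\quad\rho_{0,m}\quad(1\le m\le q).$$

These $2(p+q)+3$ functions are linearly independent, by the pole argument above. By semicontinuity the span is also full at a generic $N$-soliton solution. The same induction shows that the $N$-solitons have dimension $\min(2N,\,2(p+q)+3)$, which proves (IV).

### 4.4 Recovering the curve

Assume only the hypotheses of (III), and fix any $\xi_0\in V$. A *row* is a sequence $\xi_0,\dots,\xi_n$ satisfying (1.4b–d). The rows of given length form an irreducible variety. Let $\mathcal T_j$ be the product of the first $j$ Lax matrices; it depends only on the values of $U$.

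Let $\mathcal R_n$ be the space of matrices $\mathcal X(z)$, of degree at most one, such that $\mathcal T_j\mathcal X\mathcal T_j^{-1}$ is polynomial for all $j\le n$. It contains the matrix $\mathcal K$ of $\xi_0$. We claim that for large $n$ and a generic row,

$$\mathcal R_n\subset\mathbb C(z)[\mathcal K]. \tag{4.4}$$

The dimension of $\mathcal R_n$ is smallest on generic rows. This generic value does not increase with $n$, so it is eventually constant. Take a generic row in that range. Along any continuation of it the space can only shrink, but its dimension cannot fall below the generic value. So it does not change.

Thus, for $\mathcal X\in\mathcal R_n$, the matrix $\mathcal X'=\mathcal T_n\mathcal X\mathcal T_n^{-1}$ stays polynomial along *every* row issuing from $\xi_n$. Call a polynomial matrix with this property *persistent*.

If $\mathcal X'$ is persistent, then $\mathcal X'(a^2)$ preserves $\ker\mathcal L_a(a^2)$ for every neighbour. By section 4.1 it preserves all sums $\ell_1\oplus\dots\oplus\ell_d$, hence every line in every $E_i$. So it is scalar on each $E_i$. Therefore $\mathcal X'(a^2)=\pi(\mathcal K_n(a^2))$ for a polynomial $\pi$ of degree less than $d$, where $\mathcal K_n$ belongs to $\xi_n$.

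The difference $\mathcal X'-\pi(\mathcal K_n)$ is again persistent. Transport it to any later site. Its value at $z=a^2$ is diagonalisable, by the same argument. It is also nilpotent, since conjugation preserves the characteristic polynomial. So this value is zero, and $(\mathcal X'-\pi(\mathcal K_n))/(z-a^2)$ is persistent.

Iterating, we express $\mathcal X'$ as a combination of $1,\mathcal K_n,\dots,\mathcal K_n^{d-1}$ with coefficients in $\mathbb C[[z-a^2]]$. These powers are independent over $\mathbb C(z)$, so the coefficients are rational. Conjugating back gives (4.4).

For $z$ near $a^2$ the matrix $\mathcal K$ is diagonalisable, so $F(z,\mathcal K)=0$. As $F$ is irreducible, $\mathbb C(z)[\mathcal K]$ is the function field of $\Gamma$. By (4.4) it is the $\mathbb C(z)$-algebra generated by $\mathcal R_n$, which is defined by $U$ alone. This proves (III).

## 5 Associated Continuous Systems

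Put $\widehat U=U+U_x/b+\dots$ and let $b\to\infty$. Then

$$\mathcal L_b=b+\mathcal M+O(b^{-1}),\qquad \mathcal M=\begin{pmatrix}-U&1\\z-U_x-U^2&U\end{pmatrix}.$$

The edge equations become $\mathcal K_x=[\mathcal M,\mathcal K]$, that is,

$$\begin{aligned}
Y_x&=X^T-X-UY-YU,\\
X_x&=[X,U]+Z+Y(U_x+U^2),\\
Z_x&=X^T(U_x+U^2)-(U_x+U^2)X+UZ+ZU .
\end{aligned} \tag{5.1}$$

These equations imply that the matrix differential operators

$$\mathcal H=\partial_x^2+2U_x,\qquad \mathcal G=C\mathcal H+Y(\partial_x+U)+X$$

commute, since $\mathcal G$ acts on the solutions of $\mathcal H\varphi=z\varphi$ through $\mathcal K(z)$. The first equation of (5.1) says that $\mathcal G$ is formally symmetric. We thus have a commuting pair of rank two with spectral curve $\Gamma$, cf. [13, 19].

Such pairs are compatible with the matrix potential KdV equation

$$U_t=\tfrac14U_{xxx}+\tfrac32U_x^2. \tag{5.2}$$

Indeed, (5.2) gives $\mathcal H_t=[\mathcal B,\mathcal H]$ with $\mathcal B=(\mathcal H^{3/2})_+$. The flow $\mathcal G_t=[\mathcal B,\mathcal G]$ preserves commutativity and symmetry. Since $\mathcal G$ commutes with $\mathcal H^{1/2}$, we have $[\mathcal B,\mathcal G]=[\mathcal G,(\mathcal H^{3/2})_-]$. This operator has order at most one, and its coefficient of $\partial_x$ is $[C,\mathrm{res}\,\mathcal H^{3/2}]=[C,U_t]$. That agrees with $Y_t$, and the term of order zero determines $X_t$.

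If $r_i$ includes the factor $\exp(2k_ix+2k_i^3t)$, then $U$ in (2.3) is a standard multisoliton solution of (5.2), cf. [10]. The limit $b\to\infty$ of (2.8), together with (2.5), shows that the fields (2.3) also satisfy (5.1).

## 6 Discussion

The lattice KdV equation and the system of Nijhoff and Puttock are the members of degree one and two in a family indexed by all plane curves. The solitons live on $\Sigma$, while the Lax pair lives on $\Gamma$. For (1.2) the curve $\Sigma$ is elliptic but $\Gamma$ is a conic, which explains the rational Lax pair found in [15]. A smooth cubic gives a spectral parameter on a torus, and a smooth curve of degree $d$ gives genus $(d-1)(d-2)/2$.

Two limits of the results should be noted. Completeness has been proved only under the hypotheses of (II). It does not cover the hyperelliptic models (2.2) with $g\ge2$, for which $\Gamma$ is singular, although (I) and (III) apply to them. Also, (III) distinguishes the systems as reductions of (1.4a), and does not exclude nonlocal transformations between them. The comparison with Adler's equation, raised in [15] and [16], is not made here; the cubic case is the natural place to attempt it.
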